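\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rG}{\mathrm{G}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\tbJ}{\tilde{\mathbf{J}}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tL}{\tilde{\Lambda}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Maximal simple $k$-types of $\SL_n(F)$ and its Levi subgroups:\\
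a short proof of exhaustion and unicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rM'$ be a Levi subgroup of $\SL_n$ over a non-archimedean local field of residual characteristic $p$. Over an algebraically closed field $k$ of characteristic different from $p$, Cui proved that every irreducible cuspidal representation of $\rM'$ is compactly induced from an extended maximal simple $k$-type, and that weakly intertwined maximal simple $k$-types are conjugate. We give a short proof of both theorems from the standard theory for $\GL_n$. We first show, by restriction to a pro-$p$ subgroup, that an element which weakly intertwines two types itself conjugates one to the other. Irreducibility of the induced representations and all the unicity statements then follow from Mackey's formula.
\end{abstract}

\tableofcontents

\section{Introduction}

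\subsection{Background and motivation}

Throughout, $F$ is a non-archimedean local field of residual characteristic $p$, and $k$ is an algebraically closed field of characteristic $\ell\neq p$. We allow $\ell=0$, and there is no condition on $p$ or on the characteristic of $F$. Representations and characters are smooth, with coefficients in $k$.

Every irreducible cuspidal representation of $\GL_n(F)$ is compactly induced from an extension of a \textbf{maximal simple type}, which is unique up to conjugation. This is due to Bushnell and Kutzko \cite{BK} for complex coefficients, and to Vign\'eras \cite{V1} in the modular case; see also M\'inguez and S\'echerre \cite{MS}. The complex theory was carried over to $\SL_n(F)$ in \cite{BKI,BKII}, where the projective normaliser of a type was introduced, and to the Levi subgroups of $\SL_n(F)$ by Goldberg and Roche \cite{GR}.

The modular theory for these groups is due to Cui \cite{C}, and the main theorems below are Cui's. We know of no other proof of them. Henniart and Vign\'eras \cite{HV} use them as an input in order to treat fields that are not algebraically closed. The recent preprint of Nie \cite{N} treats all reductive groups, but with complex coefficients and different inducing data.

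The difficulty for $\ell>0$ is that representations of compact groups need not be semisimple, so that one has to control subquotients. In \cite{C}, irreducibility is obtained from a criterion of Vign\'eras, first for $\SL_n(F)$ through an auxiliary subgroup, and then for Levi subgroups. Exhaustion uses the finite length and semisimplicity of restrictions from $\GL_n(F)$ to $\SL_n(F)$. Unicity and the extension property rest on a factorisation $\tJ=\tJ'J$ of the projective normaliser. This in turn is proved by computing the prime-to-$\ell$ part of the length of such a restriction in two ways, using a modular Clifford theory and Hecke algebras. Our purpose is to give a proof that needs none of these steps and treats all Levi subgroups at once.

\subsection{Main results}

Let $\rM=\GL_{n_1}(F)\times\cdots\times\GL_{n_r}(F)$ be a Levi subgroup of $\rG=\GL_n(F)$. For a subgroup $K$ of $\rM$, put $K'=K\cap\SL_n(F)$. Let $X$ be the group of characters of $\rM$ of the form $\chi\circ\det$, where $\chi$ is a character of $F^\times$. A \textbf{twist} of a representation $\rho$ of $K$ is a representation $\rho\chi=\rho\otimes\chi|_K$ with $\chi\in X$. We write $g(K)=gKg^{-1}$, and $g(\rho)$ for the conjugate representation of $g(K)$. The following definitions are those of \cite[\S\S2.2.2, 2.4]{C}, with the subscript $\rM$ omitted.

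\begin{defn}\label{def:types}
Let $(J,\lambda)$ be a maximal simple $k$-type of $\rM$, with hereditary order $\fA$ (see Section \ref{sec:GL}), and let $\rU(\fA)=\fA^\times$.
\begin{itemize}
\item The \textbf{projective normaliser} $\tJ$ is the group of $x\in\rU(\fA)$ such that $x(J)=J$ and $x(\lambda)$ is isomorphic to a twist of $\lambda$. Put $\tl=\ind_J^{\tJ}\lambda$.
\item A \textbf{maximal simple $k$-type} of $\rM'$ is a pair $(\tJ',\tl')$, where $\tl'$ is an irreducible component of $\tl|_{\tJ'}$. We say that it arises from $(J,\lambda)$.
\item An \textbf{extended maximal simple $k$-type} of $\rM'$ over $(\tJ',\tl')$ is a pair $(N,\tau)$, where $N$ is the normaliser of $(\tJ',\tl')$ in $\rM'$, and $\tau$ is an irreducible representation of $N$ containing $\tl'$.
\end{itemize}
\end{defn}

\begin{defn}
Let $\rho_1,\rho_2$ be irreducible representations of open subgroups $K_1,K_2$ of $\rM'$. An element $m\in\rM'$ \textbf{weakly intertwines} $\rho_1$ with $\rho_2$ if $\rho_1$ is a subquotient of $\ind_{K_1\cap m(K_2)}^{K_1}m(\rho_2)$.
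\end{defn}

\begin{thm}[Exhaustion]\label{thm:A}
\leavevmode
\begin{enumerate}
\item Over each maximal simple $k$-type $(\tJ',\tl')$ of $\rM'$ there is an extended maximal simple $k$-type. For every such $(N,\tau)$, the group $N$ is open and compact modulo the centre of $\rM'$, and $\tau|_{\tJ'}\cong\tl'$. If $\rM=\rG$, then $N=\tJ'$.
\item The representation $\ind_N^{\rM'}\tau$ is irreducible and cuspidal.
\item Every irreducible cuspidal representation of $\rM'$ is of this form.
\end{enumerate}
\end{thm}

\begin{thm}[Unicity]\label{thm:B}
\leavevmode
\begin{enumerate}
\item Let $(\tJ_i',\tl_i')$, $i=1,2$, be maximal simple $k$-types of $\rM'$. If $m\in\rM'$ weakly intertwines $\tl_1'$ with $\tl_2'$, then $m(\tJ_2')=\tJ_1'$ and $m(\tl_2')\cong\tl_1'$.
\item The same holds for extended maximal simple $k$-types. Two of them induce isomorphic representations of $\rM'$ if and only if they are $\rM'$-conjugate.
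\item Let $\pi'$ be an irreducible cuspidal representation of $\rM'$. The maximal simple $k$-types of $\rM'$ that occur in $\pi'$ as subquotients form one $\rM'$-conjugacy class. So do the simple $k$-characters of $\rM'$ contained in $\pi'$.
\end{enumerate}
\end{thm}

Here a \textbf{simple $k$-character} of $\rM'$ is a pair $(H',\theta|_{H'})$, where $(H,\theta)$ is a simple character of $\rM$. Theorem \ref{thm:B}(1) is slightly more precise than \cite[Theorem 1.3]{C}, since it names the conjugating element. For two components of the same $\tl$, this form appears in \cite[\S2.4.1]{C}.

\subsection{The structure of this article}

Section \ref{sec:types} lists the facts about $\GL_n$ that we quote, and draws their first consequences for $\tJ$ and $\tl$. No result of \cite{C} is assumed, nor any result on types of $\SL_n(F)$ in any characteristic.

Section \ref{sec:int} contains the main point. If a simple character occurs in a maximal simple type on the intersection of their two groups, then it is \emph{equal} to the simple character of that type. A conjugacy statement in $\rM$ is hard to descend to $\rM'$, because the determinant of the conjugating element has to be corrected; this is what the factorisation $\tJ=\tJ'J$ does in \cite{C}. With an equality there is nothing to correct. Moreover simple characters live on pro-$p$ groups, where subquotients are subrepresentations. This gives Theorem \ref{thm:B}(1) directly.

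Section \ref{sec:ext} proves Theorem \ref{thm:A} and the rest of Theorem \ref{thm:B}.

Several ingredients are known, and we prove them in the form we need. Lemma \ref{lem:twist} is classical Clifford theory; compare \cite[\S1]{BKII} and \cite[\S2.2.2]{C}. The use of Whittaker functionals for multiplicity one, and of induction from $\rM'$ to $\rM$ for exhaustion, follows Tadi\'c \cite{T}, as does \cite{C}. The irreducibility argument is a variant of the one behind Vign\'eras' criterion \cite[Lemma 4.2]{V2}; compare \cite[\S2.4.2]{C}.

\section{Maximal simple $k$-types}\label{sec:types}

\subsection{Notation}

We use the following notation.
\begin{itemize}
\item $\fo_E$ is the ring of integers of a local field $E$, and $\fp_E$ is its maximal ideal.
\item $v:\rM\to\mathbb{Z}^r$ sends $(g_i)_i$ to $(\mathrm{val}_F\det g_i)_i$, and $\rM^\circ=\ker v$. The group $\rM^\circ$ contains all compact subgroups and all unipotent elements of $\rM$.
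\item $\ind$ is compact induction. Restriction is left implicit when the subgroup is clear.
\item $\pi^\theta$ is the subspace of a representation $\pi$ on which a subgroup $H$ acts by the character $\theta$.
\end{itemize}
An equality of characters, or an isomorphism of representations, includes the equality of the groups on which they are defined.

We use freely the following general facts \cite[Chapters I and II]{V1}. Representations of pro-$p$ groups are semisimple. An irreducible representation of a profinite group is finite-dimensional, and is semisimple on every normal subgroup. Irreducible representations of $\rM$ and $\rM'$ are admissible. Jacquet functors are exact. An irreducible representation is \textbf{cuspidal}, that is, neither a subrepresentation nor a quotient of a proper parabolic induction, if and only if its proper Jacquet modules vanish. The parabolic subgroups of $\rM'$ are the groups $P'$ with $P$ parabolic in $\rM$, and $P$ and $P'$ have the same unipotent radical. We also use Frobenius reciprocity, Mackey's formula, and the fact that an irreducible subquotient of a direct sum is a subquotient of one summand.

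\subsection{Types of general linear groups}\label{sec:GL}

We need only the following properties of the simple characters and maximal simple types of a general linear group $\GL_F(V)$. Simple characters are defined on the open pro-$p$ groups $H=H^1(\beta,\fA)$. As usual, the trivial character of $\rU^1(\fA)$ counts as a simple character. Let $(J,\lambda)$ be a maximal simple $k$-type; thus $J$ is compact open and $\lambda$ is irreducible.

\begin{itemize}
\item[(F1)] There are a field extension $E$ of $F$ in $\End_F(V)$ and an $\fo_E$-lattice $L$ in $V$ such that the order $\fA$ of the type is that of the chain $(\fp_E^jL)_{j\in\mathbb{Z}}$, and
\[
\mathrm{Aut}_{\fo_E}(L)\subset J\subset\rU(\fA).
\]
The type comes with a simple character $(H,\theta)$ such that $H\subset J$ and $\lambda|_H$ is a multiple of $\theta$. The normaliser of $\theta$ is $\bJ=E^\times J$. See \cite[Chapters 3, 5, 6]{BK}, \cite[\S2]{MS} and \cite[Proposition 3.1]{AKMSS}.

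\item[(F2)] The intertwining set of $\lambda$ is $\bJ$, and $\lambda$ extends to $\bJ$. For every extension $\Lambda$, the representation $\pi$ compactly induced from $(\bJ,\Lambda)$ is irreducible and cuspidal. Every irreducible cuspidal representation arises in this way from some maximal simple $k$-type. See \cite[\S\S6.2, 8.4]{BK} and \cite[\S2, Proposition 3.1, Th\'eor\`eme 3.11]{MS}.

\item[(F3)] Every simple character contained in $\pi$ is conjugate to $\theta$. See \cite[Corollary 1]{BH} for complex coefficients, and \cite[\S3]{MS} or \cite[Proposition 3.4]{AKMSS} in general.

\item[(F4)] The subspace $\pi^\theta$ is the canonical copy of $\Lambda$ in $\pi$. See \cite[Lemme 5.3]{MS}. (Alternatively, $\pi^\theta$ is a multiple of $\lambda$ by \cite[Corollary 8.4]{V2}, and the multiplicity is one because the intertwining set of $\lambda$ is $\bJ$.)

\item[(F5)] The product of a simple character with a character $\chi\circ\det$ is a simple character of the same group \cite[Appendix]{BKII}. This does not depend on $k$: it concerns only characters of pro-$p$ groups, and the simple $k$-characters are obtained from the complex ones by identifying the roots of unity of $p$-power order in $\mathbb{C}$ and in $k$ \cite[\S2.2]{MS}.

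\item[(F6)] If $U$ is the group of upper unitriangular matrices and $\psi$ is a non-degenerate character of $U$, then $\dim\Hom_U(\pi,\psi)=1$. See \cite[III.1, III.5.10]{V1}.
\end{itemize}

Simple characters and maximal simple $k$-types of $\rM$ are by definition tensor products of those of its factors. The irreducible cuspidal representations of $\rM$ and the extensions $\Lambda$ are also tensor products. Hence (F1)--(F6) hold for $\rM$, factor by factor, with $\fA=\prod_i\fA_i$ and $E^\times=\prod_iE_i^\times$. From now on, the symbols $J,\lambda,H,\theta,\bJ,\Lambda$ and $\pi=\ind_{\bJ}^{\rM}\Lambda$ refer to $\rM$. Since $E^\times\cap\rM^\circ=\prod_i\fo_{E_i}^\times$ lies in $J$, we have
\begin{equation}\label{eq:J}
J=\bJ\cap\rM^\circ .
\end{equation}
A character and its twists have the same normaliser. So $J$ is determined by any twist of $\theta$.

\subsection{The projective normaliser}

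Let $\tbJ$ be the group of all $g\in\rM$ such that $g(J)=J$ and $g(\lambda)$ is isomorphic to a twist of $\lambda$. Then $\tJ=\tbJ\cap\rU(\fA)$, and $\bJ\subset\tbJ$ because $\lambda$ extends to $\bJ$. All our constructions commute with conjugation by $\rM$.

\begin{lem}\label{lem:proj}
\leavevmode
\begin{enumerate}
\item We have $\tbJ=\bJ\tJ$ and $\tJ=\tbJ\cap\rM^\circ$. In particular, $\tJ$ depends only on $J$ and on $\lambda$ up to twist.
\item The representation $\tL=\ind_{\bJ}^{\tbJ}\Lambda$ extends $\tl$, and $\pi\cong\ind_{\tbJ}^{\rM}\tL$.
\item The representation $\tl$ is irreducible, so $\tl|_{\tJ'}$ is semisimple. Moreover $\tl|_{J'}$ is a multiple of the semisimple representation $\lambda|_{J'}$, and $\tl|_{H'}$ is a multiple of $\theta|_{H'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider one factor of $\rM$. The ring $\End_{\fo_E}(L)$ is generated by its units, so by (F1) the $J$-stable lattices are exactly the $\fp_E^jL$. An element normalising $J$ permutes these lattices and preserves inclusion. It therefore shifts $j$ by a constant, and lies in $E^\times\rU(\fA)$. Thus $\bJ\subset\tbJ\subset\bJ\,\rU(\fA)$, which gives $\tbJ=\bJ\tJ$. The second equality follows from \eqref{eq:J}.

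(2) This follows from Mackey's formula, since $\tbJ=\tJ\bJ$ and $\tJ\cap\bJ=J$, and from transitivity of induction.

(3) We have $\tl|_J=\bigoplus_{x\in\tJ/J}x(\lambda)$. The summands are pairwise non-isomorphic by (F2), and $\tJ$ permutes them transitively. So $\tl$ is irreducible. Each summand is a twist of $\lambda$, and the characters in $X$ are trivial on $J'$. This gives the remaining assertions.
\end{proof}

\subsection{Whittaker functionals and multiplicity one}

\begin{prop}\label{prop:mult}
The representation $\tl|_{\tJ'}$ is multiplicity free.
\end{prop}

\begin{proof}
The group $S=\rM'\cap\rM^\circ$ is normal in $\rM$ and contains $U$. Let $w$ span $\Hom_U(\pi,\psi)$. For $a\in\End_S(\pi)$ and $g\in\rM$, the operator $\pi(g)a\pi(g)^{-1}$ commutes with $U$. By (F6), the linear form $w\pi(g)a$ is therefore a scalar multiple of $w\pi(g)$. Hence
\[
w\pi(g)(ab-ba)=0\qquad(a,b\in\End_S(\pi),\ g\in\rM).
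\]
The common kernel of the forms $w\pi(g)$ is a proper subrepresentation of $\pi$, so it is zero. Thus $\End_S(\pi)$ is commutative.

By Lemma \ref{lem:proj} and Mackey's formula, $\ind_{\tJ'}^S\tl$ is a direct summand of $\pi|_S$. Since induction is faithful, $\End_{\tJ'}(\tl)$ is commutative too. A semisimple representation with commutative endomorphism algebra is multiplicity free.
\end{proof}

The next corollary is the decomposition theorem of \cite[\S3.3]{C}. We shall not use it. It shows that for $\rM=\rG$, Definition \ref{def:types} agrees with the definition by $\ind_{J'}^{\tJ'}\lambda$ in \cite[\S2.3.2]{C}.

\begin{cor}
We have $\tJ=\tJ'J$ and $\tl|_{\tJ'}\cong\ind_{J'}^{\tJ'}\lambda$. The representation $\lambda|_{J'}$ is multiplicity free, and each of its components has exactly $(\tJ:J)$ extensions to $\tJ'$, up to isomorphism.
\end{cor}

\begin{proof}
By Mackey's formula, $\tl|_{\tJ'}$ is a sum of $(\tJ:\tJ'J)$ copies of $\ind_{J'}^{\tJ'}\lambda$. By Proposition \ref{prop:mult} there is only one copy, and $\lambda|_{J'}$ is multiplicity free, say of length $t$. Put $e=(\tJ:J)$. The length of $\tl|_{\tJ'}$ is $\dim\End_{\tJ'}(\tl)=\dim\Hom_{J'}(\lambda,\tl)=et$, which is also the length of $\tl|_{J'}$. So every component of $\tl|_{\tJ'}$ is irreducible on $J'$, and exactly $e$ of them extend a given component of $\lambda|_{J'}$. By Frobenius reciprocity there are no other extensions.
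\end{proof}

\section{Intertwining and conjugacy}\label{sec:int}

\subsection{Simple characters meeting a type}

\begin{prop}\label{prop:rigid}
Let $(J,\lambda)$ be a maximal simple $k$-type of $\rM$ with simple character $\theta$, and let $(H_1,\theta_1)$ be a simple character of $\rM$. If $\Hom_{H_1\cap J}(\theta_1,\lambda)\neq0$, then $\theta_1=\theta$.
\end{prop}

\begin{proof}
Write $\pi=\bigoplus_{g\in\rM/\bJ}gW$, where $W$ is the space of $\Lambda$. By \eqref{eq:J} we have $H_1\cap\bJ=H_1\cap J$, so
\[
W_1=\sum_{h\in H_1}hW\cong\ind_{H_1\cap J}^{H_1}\lambda .
\]
By Frobenius reciprocity, $W_1$ contains $\theta_1$. By (F3) we then have $\theta_1=g(\theta)$ for some $g\in\rM$, and by (F4) we have $\pi^{\theta_1}=gW$. Hence $gW\cap W_1\neq0$, which forces $g\in h\bJ$ for some $h\in H_1$. As $\bJ$ normalises $\theta$, we get $\theta_1=h(\theta)$. Therefore $\theta=h^{-1}(\theta_1)=\theta_1$.
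\end{proof}

To pass to $\rM'$ we use the following lemma.

\begin{lem}\label{lem:twist}
Let $\rho_1,\rho_2$ be finite-dimensional representations of a compact open subgroup $K$ of $\rM$. If $\Hom_{K'}(\rho_1,\rho_2)\neq0$, then $\Hom_K(\rho_1\chi,\rho_2)\neq0$ for some $\chi\in X$.
\end{lem}

\begin{proof}
The abelian group $K/K'\cong\det K$ acts on the finite-dimensional space $\Hom_{K'}(\rho_1,\rho_2)$ by $x\cdot\phi=\rho_2(x)\phi\rho_1(x)^{-1}$. So there is a common eigenvector $\phi$. Its eigenvalue is a character of the open subgroup $\det K$ of $F^\times$, and extends to $F^\times$ because $k^\times$ is divisible. If $\chi\in X$ corresponds to such an extension, then $\phi\in\Hom_K(\rho_1\chi,\rho_2)$.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $(\tJ',\tl')$ arise from $(J,\lambda)$, and let $(H_1,\theta_1)$ be a simple character of $\rM$. If $\Hom_{H_1'\cap\tJ'}(\theta_1,\tl')\neq0$, then $H_1=H$ and $\theta$ is a twist of $\theta_1$.
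\end{cor}

\begin{proof}
Restrict to $(H_1\cap J)'$. Since $\tl|_{J'}$ is a multiple of $\lambda|_{J'}$, we obtain $\Hom_{(H_1\cap J)'}(\theta_1,\lambda)\neq0$. By Lemma \ref{lem:twist}, $\Hom_{H_1\cap J}(\theta_1\chi,\lambda)\neq0$ for some $\chi\in X$. The character $\theta_1\chi$ is simple by (F5), so it equals $\theta$ by Proposition \ref{prop:rigid}.
\end{proof}

\subsection{Weak intertwining implies conjugacy}

Theorem \ref{thm:B}(1) is the following statement, applied to $\tl_1'$ and $m(\tl_2')$.

\begin{thm}\label{thm:key}
For $i=1,2$, let $(\tJ_i',\tl_i')$ be a maximal simple $k$-type of $\rM'$ arising from $(J_i,\lambda_i)$. Suppose that $\tl_1'$ is a subquotient of
\[
I=\ind_{\tJ_1'\cap\tJ_2'}^{\tJ_1'}\tl_2' .
\]
Then $J_1=J_2$, the representation $\lambda_2$ is isomorphic to a twist of $\lambda_1$, $\tJ_1=\tJ_2$, and $\tl_1'\cong\tl_2'$.
\end{thm}

\begin{proof}
Let $(H_i,\theta_i)$ be the simple character of $\lambda_i$. We are free to conjugate all the data with index $2$ by an element of $\tJ_1'$. Indeed this does not change the isomorphism class of $I$. Nor does it change the conclusion, since such an element normalises $J_1$, $\tJ_1$ and $\tl_1'$, and sends $\lambda_1$ to a twist.

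First restrict to the pro-$p$ group $H_1'$. It acts on $\tl_1'$ by $\theta_1$, so $\theta_1|_{H_1'}$ is a subrepresentation of
\[
I|_{H_1'}\cong\bigoplus_x\ind_{H_1'\cap x(\tJ_2')}^{H_1'}x(\tl_2'),
\]
where $x$ runs over a finite subset of $\tJ_1'$. After a conjugation as above, Frobenius reciprocity gives $\Hom_{H_1'\cap\tJ_2'}(\theta_1,\tl_2')\neq0$. By Corollary \ref{cor:rigid}, $\theta_2$ is a twist of $\theta_1$. The two characters thus have the same normaliser, and $J_1=J_2$ by \eqref{eq:J}. Call this group $J$.

Next restrict to $J'$, which is normal in $\tJ_1'$ and contained in $\tJ_2'$. Then $I|_{J'}$ is a direct sum of representations $x(\tl_2')|_{J'}$ with $x\in\tJ_1'$. After a second conjugation, which preserves $J$, the representations $\tl_1'|_{J'}$ and $\tl_2'|_{J'}$ have a common composition factor. By Lemma \ref{lem:proj}(3), so do the semisimple representations $\lambda_1|_{J'}$ and $\lambda_2|_{J'}$. By Lemma \ref{lem:twist} and irreducibility, $\lambda_2$ is isomorphic to a twist of $\lambda_1$.

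Now $\tJ_1=\tJ_2$ by Lemma \ref{lem:proj}(1). So $I=\tl_2'$, and $\tl_1'\cong\tl_2'$.
\end{proof}

\section{Extended maximal simple $k$-types}\label{sec:ext}

\subsection{Extension to the normaliser}

Let $(\tJ',\tl')$ arise from $(J,\lambda)$, and let $N$ be its normaliser in $\rM'$. The next proposition contains Theorem \ref{thm:A}(1).

\begin{prop}\label{prop:ext}
\leavevmode
\begin{enumerate}
\item We have $N\subset\tbJ$ and $N\cap\rM^\circ=\tJ'$. The group $N$ is open in $\rM'$ and compact modulo its centre. If $\rM=\rG$, then $N=\tJ'$.
\item The representation $\tl'$ extends to $N$. Every irreducible representation $\tau$ of $N$ containing $\tl'$ is an extension of $\tl'$, and embeds in $\tL|_N$ for a suitable choice of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $g\in N$, then $(\tJ',\tl')$ arises both from $(J,\lambda)$ and from $(g(J),g(\lambda))$. So $g\in\tbJ$ by Theorem \ref{thm:key}. Lemma \ref{lem:proj}(1) now gives $N\cap\rM^\circ=\tJ'$. If $\rM=\rG$, then $\rM'\subset\rM^\circ$, and so $N=\tJ'$.

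In general $N$ contains $\tJ'$ and the centre $Z'$ of $\rM'$. Put $d=n_1\cdots n_r$, and let $\varpi$ be a uniformiser of $F$. If $a\in v(N)$, then $\sum_i a_i=0$, so $z=(\varpi^{da_i/n_i})_i$ lies in $Z'$, and $v(z)=da$. Hence $Z'\tJ'$ has finite index in $N$.

(2) By Proposition \ref{prop:mult}, the space of $\tL$ has exactly one $\tJ'$-subrepresentation isomorphic to $\tl'$. The group $N\subset\tbJ$ must preserve it, and this gives an extension $\tau_0\subset\tL|_N$ of $\tl'$.

The sum of the copies of $\tl'$ in $\tau$ is $N$-stable, so it is all of $\tau$. Therefore
\[
\tau\cong\tau_0\otimes\Hom_{\tJ'}(\tau_0,\tau).
\]
The second factor is an irreducible representation of the finitely generated abelian group $N/\tJ'\subset\rM/\rM^\circ$. By the Nullstellensatz it is a character $\omega$. So $\tau$ extends $\tl'$. Extend $\omega$ to $\rM/\rM^\circ$. Replacing $\Lambda$ by $\Lambda\otimes\omega$ replaces $\tL$ by $\tL\otimes\omega$, and $\tau_0$ by $\tau$.
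\end{proof}

Let $K$ be a compact open subgroup of $\rM'$. By Proposition \ref{prop:ext}(1), we have $K\cap g(N)=K\cap g(\tJ')$ for all $g\in\rM'$. So for an extended type $(N,\tau)$, Mackey's formula reads
\begin{equation}\label{eq:mackey}
\bigl(\ind_N^{\rM'}\tau\bigr)\big|_K\cong\bigoplus_{g\in K\backslash\rM'/N}\ind_{K\cap g(\tJ')}^{K}g(\tl').
\end{equation}

\subsection{Irreducibility and exhaustion}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
As a representation of $N$, write $\ind_N^{\rM'}\tau=\tau\oplus R$, where $R$ consists of the functions vanishing on $N$. For $K=\tJ'$, the restriction $R|_{\tJ'}$ is the sum of the terms of \eqref{eq:mackey} with $g\notin N$. By Theorem \ref{thm:B}(1), it has no subquotient isomorphic to $\tl'$.

Let $Y$ be a non-zero subrepresentation of $\ind_N^{\rM'}\tau$. Some function in $Y$ is non-zero at $1$, so $Y$ projects onto $\tau$. Thus $\tl'$ is a quotient of $Y|_{\tJ'}$, and the projection $Y\to R$ cannot be injective. So $Y$ meets $\tau$, and hence contains it. Since $\tau$ generates $\ind_N^{\rM'}\tau$, this representation is irreducible.

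By Proposition \ref{prop:ext}(2), we may choose $\Lambda$ so that $\tau$ embeds in $\pi|_N$. By Frobenius reciprocity and irreducibility, $\ind_N^{\rM'}\tau$ embeds in $\pi|_{\rM'}$. Its proper Jacquet modules vanish because those of $\pi$ do.
\end{proof}

\begin{lem}\label{lem:contains}
Let $\Pi$ be a non-zero representation of $\rM$ whose proper Jacquet modules vanish. Then $\Pi$ contains a maximal simple $k$-type of $\rM$ as a subrepresentation.
\end{lem}

\begin{proof}
All irreducible subquotients of $\Pi$ are cuspidal. Choose one, and let $(J,\lambda_0)$ be a maximal simple $k$-type contained in it, with simple character $(H,\theta)$. Since $H$ is pro-$p$, the space $\Pi^\theta$ is non-zero. It is stable under the compact group $J$, so it has an irreducible $J$-subrepresentation $\rho$.

The representation of $\rM$ generated by $\rho$ is finitely generated, so it has an irreducible quotient $\pi_1$. This quotient is cuspidal, and $\rho$ embeds in $\pi_1^\theta$. By (F2) and (F3), $\pi_1$ is induced from an extension of a maximal simple $k$-type $(J_1,\lambda_1)$ whose simple character is $\theta$. Then $J_1=J$ by \eqref{eq:J}, and $\pi_1^\theta|_J\cong\lambda_1$ by (F4). Hence $\rho\cong\lambda_1$.
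\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
Let $\pi'$ be an irreducible cuspidal representation of $\rM'$, and put $\Pi=\ind_{\rM'}^{\rM}\pi'$, which is non-zero. We check that its proper Jacquet modules vanish. Let $U_P\subset\rM'$ be the unipotent radical of a proper standard parabolic subgroup. For a compact open subgroup $U_0$ of $U_P$, let $e(U_0)$ denote averaging over $U_0$. A vector has zero image in the Jacquet module if and only if it is killed by $e(U_0)$ for all large $U_0$. A function $f\in\Pi$ is supported in $\rM'C$ for some compact set $C$ of diagonal matrices, and the set $f(C)$ is finite. The function $e(U_0)f$ is again supported in $\rM'C$, and
\[
(e(U_0)f)(c)=e(cU_0c^{-1})\,f(c)\qquad(c\in C).
\]
As $\pi'$ is cuspidal and $C$ is compact, this vanishes for all $c\in C$ once $U_0$ is large enough.

By Lemma \ref{lem:contains}, $\Pi$ contains a maximal simple $k$-type $(J,\lambda)$. Frobenius reciprocity gives a non-zero $\tJ$-homomorphism $\tl\to\Pi$. After conjugating by an element of $\rM$, we may assume that some function in its image is non-zero at $1$. Evaluation at $1$ then gives a non-zero $\tJ'$-homomorphism $\tl\to\pi'$. Since $\tl|_{\tJ'}$ is semisimple, one of its components $\tl'$ embeds in $\pi'$.

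The sum of all copies of $\tl'$ in $\pi'$ is stable under the normaliser $N$, and is finite-dimensional by admissibility. Let $\tau$ be an irreducible $N$-subrepresentation of this sum. Then $(N,\tau)$ is an extended maximal simple $k$-type, and there is a non-zero homomorphism $\ind_N^{\rM'}\tau\to\pi'$. It is an isomorphism by Theorem \ref{thm:A}(2).
\end{proof}

\subsection{Unicity of extended types and of simple characters}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Let $(N_i,\tau_i)$ lie over $(\tJ_i',\tl_i')$, and let $m$ weakly intertwine $\tau_1$ with $\tau_2$. Conjugating the second type by $m$, we may assume $m=1$. As in \eqref{eq:mackey}, the restriction of $\ind_{N_1\cap N_2}^{N_1}\tau_2$ to $\tJ_1'$ is a direct sum of representations $\ind_{\tJ_1'\cap x(\tJ_2')}^{\tJ_1'}x(\tl_2')$ with $x\in N_1$. One of these has $\tl_1'$ as a subquotient, and then $x(\tl_2')\cong\tl_1'$ by Theorem \ref{thm:B}(1). Since $x$ normalises $\tl_1'$, we get $\tl_2'\cong\tl_1'$. So $N_1=N_2$, the induced representation is $\tau_2$, and $\tau_1\cong\tau_2$.

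If $\ind_{N_1}^{\rM'}\tau_1\cong\ind_{N_2}^{\rM'}\tau_2$, then $\tau_1$ embeds in the restriction of the latter to $N_1$. By Mackey's formula, some $m\in\rM'$ weakly intertwines $\tau_1$ with $\tau_2$, so they are conjugate. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
By Theorem \ref{thm:A}, write $\pi'=\ind_N^{\rM'}\tau$, where $(N,\tau)$ lies over a type $(\tJ',\tl')$ arising from $(J,\lambda)$, with simple character $(H,\theta)$. Then $\pi'$ contains all $\rM'$-conjugates of $\tl'$ and of $\theta|_{H'}$.

Let $(\tJ_1',\tl_1')$ be a maximal simple $k$-type occurring in $\pi'$ as a subquotient. By \eqref{eq:mackey} with $K=\tJ_1'$, some $g\in\rM'$ weakly intertwines $\tl_1'$ with $\tl'$. So $\tl_1'\cong g(\tl')$.

Let $(H_1,\theta_1)$ be a simple character of $\rM$ such that $\pi'$ contains $\theta_1|_{H_1'}$. By \eqref{eq:mackey} with $K=H_1'$, we have $\Hom_{H_1'\cap g(\tJ')}(\theta_1,g(\tl'))\neq0$ for some $g\in\rM'$. By Corollary \ref{cor:rigid}, $H_1=g(H)$ and $g(\theta)$ is a twist of $\theta_1$. Hence $\theta_1|_{H_1'}=g(\theta|_{H'})$.
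\end{proof}

\begin{rem}
For simple characters, the hypothesis that they lie in the same cuspidal representation, which is also made in \cite[\S3.4]{C}, cannot be weakened to intertwining. In $\SL_2(F)$, the trivial characters of the groups $\rU^1(\fA)'$ attached to two adjacent vertices of the tree are intertwined by $1$. They are not conjugate in $\SL_2(F)$, because each group determines its vertex as the centre of its set of fixed points, and the two vertices lie in different orbits.
\end{rem}

\begin{thebibliography}{AKMSS}

\bibitem[AKMSS]{AKMSS} U.~K. Anandavardhanan, R. Kurinczuk, N. Matringe, V. S\'echerre and S. Stevens, \emph{Galois self-dual cuspidal types and Asai local factors}, J. Eur. Math. Soc. 23 (2021). Numbering as in arXiv:1807.07755.

\bibitem[BH]{BH} C.~J. Bushnell and G. Henniart, \emph{Intertwining of simple characters in $\GL(n)$}, Int. Math. Res. Not. (2013), no.~17, 3977--3987.

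\bibitem[BK]{BK} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, Princeton University Press, 1993.

\bibitem[BKI]{BKI} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\SL(N)$. I}, Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 261--280.

\bibitem[BKII]{BKII} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\SL(N)$. II}, Proc. London Math. Soc. (3) 68 (1994), 317--379.

\bibitem[C]{C} P. Cui, \emph{$\ell$-modular representations of $p$-adic groups $\SL_n(F)$: maximal simple $k$-types}, arXiv:2012.07492.

\bibitem[GR]{GR} D. Goldberg and A. Roche, \emph{Types in $\SL_n$}, Proc. London Math. Soc. (3) 85 (2002), 119--138.

\bibitem[HV]{HV} G. Henniart and M.-F. Vign\'eras, \emph{Representations of a reductive $p$-adic group in characteristic distinct from $p$}, arXiv:2010.06462.

\bibitem[MS]{MS} A. M\'inguez and V. S\'echerre, \emph{Types modulo $\ell$ pour les formes int\'erieures de $\GL_n$ sur un corps local non archim\'edien}, Proc. London Math. Soc. (3) 109 (2014), 823--891.

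\bibitem[N]{N} S. Nie, \emph{Types for reductive $p$-adic groups}, arXiv:2612.43284.

\bibitem[T]{T} M. Tadi\'c, \emph{Notes on representations of non-archimedean $\SL(n)$}, Pacific J. Math. 152 (1992), 375--396.

\bibitem[V1]{V1} M.-F. Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progr. Math. 137, Birkh\"auser, 1996.

\bibitem[V2]{V2} M.-F. Vign\'eras, \emph{Irreducible modular representations of a reductive $p$-adic group and simple modules for Hecke algebras}, European Congress of Mathematics, Vol.~I (Barcelona, 2000), Progr. Math. 201, Birkh\"auser, 2001, 117--133.

\end{thebibliography}

\end{document}
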